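\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Two-velocity hydrodynamics in the plane:\\
Global regularity of $\kappa$--entropy solutions\\
to compressible Navier--Stokes systems\\
with degenerate shear viscosity and zero bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
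\maketitle

\noindent{\bf Abstract:} We study large solutions, without symmetry, of the barotropic Navier--Stokes equations on the two-dimensional torus with viscosities $\mu=\sqrt\vr$, $\lambda=-\sqrt\vr$. This is the Bresch--Desjardins law with zero bulk viscosity, and it is the isentropic law of a dilute gas of hard disks. For a class of pressures containing $a\vr^\gamma$ for every $\gamma\ge1$, and for all data of finite $\kappa$--entropy, we prove that global $\kappa$--entropy solutions exist and that every one of them is a strong solution for $t>0$. If the pressure is singular at vacuum and its bulk modulus is bounded at high density, then smooth positive data of any size generate a global $C^\infty$ solution, which is the only $\kappa$--entropy solution. For the pure power law we do not reach $C^\infty$ regularity or uniqueness. We show that a loss of smoothness could only occur at a rate faster than every power, and that all solutions converge exponentially to equilibrium when $\gamma>1$.

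\medskip
\noindent{\bf Keywords.} Compressible Navier--Stokes, Degenerate viscosities, $\kappa$--entropy, Global regularity, Muckenhoupt weights, Hypocoercivity.

\section{Introduction}

In 2003--2004, {\sc D. Bresch} and {\sc B. Desjardins} \cite{BD03,BD04}, partly with {\sc C.-K. Lin} \cite{BDL}, found that the compressible Navier--Stokes equations have a second entropy when $\lambda(\vr)=2(\vr\mu'(\vr)-\mu(\vr))$. It is the energy of the velocity $u+2\nabla\varphi(\vr)$, where $\varphi'(s)=\mu'(s)/s$. With {\sc E. Zatorska} \cite{BDZ}, they combined it with the usual energy into the $\kappa$--entropy, and constructed global $\kappa$--entropy solutions in the presence of a singular pressure or of a drag force. Following the stability theorem of {\sc A. Mellet} and {\sc A. Vasseur} \cite{MV}, these extra terms were removed by {\sc A. Vasseur} and {\sc C. Yu} \cite{VY}, {\sc J. Li} and {\sc Z. Xin} \cite{LX}, and {\sc D. Bresch}, {\sc A. Vasseur} and {\sc C. Yu} \cite{BVY}.

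The next question is whether these solutions are regular and unique. For arbitrary large data, positive answers are known when there is a single effective space variable. In dimension one we refer to \cite{Ha,CDNP,BH}. Spherically symmetric flows were treated recently by {\sc X. Huang}, {\sc W. Meng} and {\sc X. Zhang} \cite{HMZ}, by {\sc G.-Q. Chen}, {\sc J. Zhang} and {\sc S. Zhu} \cite{CZZ1,CZZ2} and by {\sc Q. Lei} \cite{Lei}. For axisymmetric planar flows see \cite{HLM}. Without symmetry, global smooth solutions require special data, for instance the expanding flows of \cite{XZ}. Some restriction on the model is to be expected, since three-dimensional flows with constant or weakly degenerate viscosities can implode \cite{MRRS,CLZ}.

The classical example of a multi-dimensional model that is globally regular for all large data is due to {\sc V.A. Vaigant} and {\sc A.V. Kazhikhov} \cite{VK}; see \cite{HL,LLY} for extensions. There the bulk viscosity grows with the density and the shear viscosity is constant. The second assumption provides an elliptic equation with constant coefficients for the effective flux, and it excludes all the degenerate Bresch--Desjardins (BD) laws.

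The present paper gives a regularity theory for large two-dimensional flows with a BD law, without symmetry and without capillarity. To our knowledge it is the first result of this kind. The law is
\[
\mu(\vr)=\sqrt\vr,\qquad \lambda(\vr)=-\sqrt\vr .
\]
It is the only BD law that satisfies the Stokes hypothesis in the plane. It is also the law given by the Chapman--Enskog expansion for hard disks: the shear viscosity is proportional to the square root of the temperature, the bulk viscosity vanishes and $\gamma=2$, so that $\mu\sim\sqrt\vr$ along isentropes. The exponent $1/2$ is an endpoint that is left out of the existence theorems of \cite{LX,BVY} and of the radial theory of \cite{CZZ2,Lei}.

We prove that global $\kappa$--entropy solutions exist and that all of them are strong for positive times (Theorem \ref{T1}). For a class of singular pressures, they are smooth and unique when the data are smooth (Theorem \ref{T2}). For the pure law $a\vr^\gamma$, smoothness and uniqueness remain open, and Theorem \ref{T3} restricts the possible singularities. The shallow water law $\mu=\vr$ is not covered.

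Three facts drive the proofs. First, the $\kappa$--entropy bounds $\log\vr$ in $H^1$, so that every power of the density is a Muckenhoupt weight, uniformly in time. Second, a traceless symmetric $2\times2$ tensor is determined by its divergence up to a constant. The whole stress tensor therefore plays the role of an effective flux, although the viscosity is variable. Third, the $L^4(\vr\,\mathrm dx)$ norm of $\nabla\vr^{-1/2}$ is insensitive to the rotation and the dilation of the flow, and the pressure term in the BD dissipation is just strong enough to control the remaining strain.

Several tools are borrowed. The estimates for the material derivative follow {\sc D. Hoff} \cite{Ho}, and the use of an effective flux goes back to \cite{Ho,VK,Li}. A density-weighted Ladyzhenskaya inequality was used by {\sc B. Desjardins} \cite{De}. The logarithmic Gronwall argument is that of {\sc H. Brezis} and {\sc T. Gallouet} \cite{BG}. Viewing a weak solution as the solution of a linear problem and identifying it by duality is a classical device for incompressible flows, see \cite{Li}. The uniqueness proof uses a relative energy as in \cite{FJN,BNV}. The last section uses a standard pressure corrector, as in \cite{FZZ}.

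\section{The barotropic Navier--Stokes system}

On $\Omega=\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ we consider
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\vr+\Div(\vr u)=0,\\
&\partial_t(\vr u)+\Div(\vr u\otimes u)-\Div(2\mu(\vr)D(u))-\nabla(\lambda(\vr)\Div u)+\nabla p(\vr)=0,
\end{aligned}\right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$. The BD relation and the condition $\mu+\lambda=0$ force $\mu$ to be a multiple of $\sqrt\vr$. After rescaling time,
\begin{equation}\label{law}
\mu=\sqrt\vr,\qquad\lambda=-\sqrt\vr .
\end{equation}
The viscous stress is then $2\mu D^0(u)$, with $D^0(u)=D(u)-\frac12(\Div u)I$. Throughout the paper we write
\[
\ell=\log\vr,\qquad\sigma=\vr^{-1/2},\qquad\beta(\vr)=\vr p'(\vr),\qquad \dot f=D_tf=\partial_tf+u\cdot\nabla f .
\]
Thus $\sigma$ is the kinematic viscosity and $\beta$ is the bulk modulus. We subtract a constant from $p$ so that $p(1)=0$, and we set $e(\vr)=\int_1^\vr p(z)z^{-2}\,\mathrm dz\ge0$. Two classes of pressures will be used.

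\medskip
\noindent{\bf 1) Pressures of polynomial growth.} The function $p$ is locally Lipschitz on $(0,\infty)$ and, for some $\nu\ge1$,
\begin{equation}\label{P}
0\le\beta(\vr)\le C(\vr^\nu+\vr^{-\nu}).
\end{equation}
This contains $a\vr^\gamma$ for all $\gamma\ge1$, as well as the singular pressure of \cite{BDZ}.

\medskip
\noindent{\bf 2) Singular pressures with bounded modulus at high density.} The function $p$ is smooth, $\beta>0$ and, for some $k\ge1/2$,
\begin{equation}\label{S}
c\vr^{-k}\le\beta(\vr)\le C\vr^{-k}\quad\text{for }\vr\le1,\qquad\beta(\vr)\le C\quad\text{for }\vr\ge1 .
\end{equation}
The first condition is the cold pressure of \cite{BDZ}. Examples are the Chaplygin laws $-\vr^{-k}$. Any smooth law with $p'>0$ can also be modified, outside an arbitrarily large compact range of densities, so as to satisfy \eqref{S}.

\medskip
The initial data are only assumed to have finite $\kappa$--entropy:
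\begin{equation}\label{data}
\log\vr_0\in H^1(\Omega),\qquad\sqrt{\vr_0}\,u_0\in L^2(\Omega).
\end{equation}

\subsection{Definition of a global $\kappa$--entropy solution}

For \eqref{law} the second velocity is $v=u+2\nabla\varphi(\vr)=u+\sigma\nabla\ell$. For $0\le\kappa\le1$ put
\begin{align*}
\cE_\kappa&=\int_\Omega\Big((1-\kappa)\frac{\vr|u|^2}2+\kappa\frac{\vr|v|^2}2+\vr e(\vr)\Big),\\
\cD_\kappa&=\int_\Omega\Big(2(1-\kappa)\mu|D^0(u)|^2+\kappa\mu|\Curl u|^2+\kappa\sigma\beta|\nabla\ell|^2\Big).
\end{align*}
Here $\cE_0$ is the energy and $\cE_1$ is the BD entropy. The next definition is that of \cite{BDZ}, written for \eqref{law}.

\begin{df}
Let $0<\kappa<1$. A pair $(\vr,u)$ is a global $\kappa$--entropy solution if
\[
\ell\in L^\infty(0,\infty;H^1),\qquad\sqrt\vr\,u\in L^\infty(0,\infty;L^2),\qquad\sqrt\mu\,\nabla u\in L^2(0,\infty;L^2),
\]
if \eqref{NS} holds in the weak sense with initial values $(\vr_0,\vr_0u_0)$, and if for a.e.\ $t>0$
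\begin{equation}\label{kappa}
\cE_\kappa(t)+\int_0^t\cD_\kappa\le\cE_\kappa(0).
\end{equation}
\end{df}

We always take the weakly continuous representatives of $\vr$ and $\vr u$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\av f_B$ for the average of $f$ over $B$.

\subsection{Main results}

\begin{thm}\label{T1}
Assume \eqref{law}, \eqref{P} and \eqref{data}, and let $0<\kappa<1$. There exists a global $\kappa$--entropy solution. Moreover, every $\kappa$--entropy solution has the following properties.
\begin{enumerate}
\item[(i)] The functions $\vr$ and $1/\vr$ belong to $L^\infty(0,\infty;L^r)$ for all $r<\infty$, and for a.e.\ $t>0$
\[
\min(t,1)^{1/2}\|\sqrt\mu\,\nabla u(t)\|_2+\min(t,1)\,\|\sqrt\vr\,\dot u(t)\|_2\le C .
\]
\item[(ii)] For all $\tau>0$ and $1\le q<2$,
\[
\vr\in L^\infty(\tau,\infty;W^{1,q}),\qquad u\in L^\infty(\tau,\infty;W^{2,q}),\qquad\partial_t\vr,\ \partial_tu\in L^\infty(\tau,\infty;L^q).
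\]
In particular \eqref{NS} holds almost everywhere, and $u$ is H\"older continuous in space with every exponent less than $1$.
\item[(iii)] The energy equality $\cE_0(t)+\int_0^t\cD_0=\cE_0(0)$ holds for all $t$, and \eqref{kappa} holds for all values of $\kappa\in[0,1]$.
\item[(iv)] Let $p=a(\vr^\gamma-1)$ with $a>0$ and $\gamma>1$. Put $\bar\vr=\av{\vr_0}_\Omega$ and $\bar u=\av{\vr_0u_0}_\Omega/\bar\vr$. Then for every $r<\infty$,
\[
\|\vr(t)-\bar\vr\|_r+\|u(t)-\bar u\|_{W^{1,r}}\le C_re^{-c_rt}\qquad(t\ge1).
\]
\end{enumerate}
The bounds in {\rm(i)} and {\rm(ii)} depend only on $\kappa$, $\tau$, the exponents, the constants in \eqref{P} and the norms in \eqref{data}.
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{law} and \eqref{S}. For all $\vr_0,u_0\in C^\infty(\Omega)$ with $\vr_0>0$, system \eqref{NS} has a global solution $(\vr,u)\in C^\infty([0,\infty)\times\Omega)$ with $\vr>0$. It is the only $\kappa$--entropy solution with these data.
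\end{thm}

\begin{thm}\label{T3}
Assume \eqref{law}, and let $p$ be smooth and satisfy \eqref{P}. Suppose that the smooth solution issued from smooth data with $\vr_0>0$ has a finite maximal time $T$. Then $\log\vr$ is unbounded on $[0,T)\times\Omega$ and, for some $c>0$ and all $t$ close to $T$,
\[
\|\nabla\log\vr(t)\|_4\ge\exp\big(c\log^2(T-t)\big).
\]
If in addition $\beta>0$ and the first condition in \eqref{S} holds, then $\sup_{t<T}\|\vr(t)\|_\infty=\infty$.
\end{thm}

\begin{rmk}
It is observed in \cite{BDZ} that the energy and BD inequalities imply \eqref{kappa}, and the converse is left open there. Part (iii) gives the converse for the law \eqref{law}.
\end{rmk}

\begin{rmk}
Without pressure, \eqref{NS}--\eqref{law} is invariant under
\[
(\vr,u)\mapsto(a\vr,\,ba^{-1/2}u)\big(b^2a^{-1/2}t,\,bx\big),\qquad a,b>0 .
\]
Both scalings preserve the $\kappa$--entropy. The problem is thus critical, as is the incompressible system in the plane. The lower bound in Theorem \ref{T3} excludes self-similar implosion and self-similar cavitation, whose rates are algebraic.
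\end{rmk}

\subsection{The $\kappa$--entropy and the effective stress}

Let $(\vr,u)$ be smooth with $\vr>0$. The BD computation \cite{BD04,BDZ} gives
\[
\vr\dot v+\nabla p=\nabla^\perp(\mu\Curl u),\qquad\nabla^\perp=(-\partial_2,\partial_1).
\]
Test this equation with $v$ and the momentum equation with $u$. Since $\Curl v=\Curl u$, we get \eqref{kappa} with equality for every $\kappa\in[0,1]$.

Identify a vector $w$ with $w_1+iw_2$, and a traceless symmetric matrix $S$ with $S_{11}+iS_{12}$. Let $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. Then $\Div S$ becomes $2\partial S$, the gradient $\nabla p$ becomes $2\db p$, and $2\mu D^0(w)$ becomes
\[
s=2\mu\,\db w .
\]
Let $\cB$ be the periodic Beurling transform. It is the Fourier multiplier that vanishes on constants and satisfies $\partial\cB=\db$. The linear momentum equation
\begin{equation}\label{lin}
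\vr\dot w+\nabla p(\vr)=\Div(2\mu D^0(w))
\end{equation}
is then equivalent to
\begin{equation}\label{G}
2\,\partial G=\vr\dot w,\qquad G=s-\cB p .
\end{equation}
We call $G$ the effective stress. The operator $\partial$ is elliptic, and no derivative of $\mu$ appears in \eqref{G}.

\section{Regularity of $\kappa$--entropy solutions}

\subsection{Weighted inequalities}

All balls have radius at most $1$, and $\ell_B=\av\ell_B$.

\begin{lem}\label{Lw}
Let $\|\ell\|_{H^1}\le K$, $\vr=e^\ell$, $a,b\in\mathbb R$ and $1<q<\infty$. With constants depending only on $K,a,b,q$,
\begin{gather}
1\le\av{e^{a(\ell-\ell_B)}}_B\le C\ \text{ for every ball }B,\qquad\|\vr^a\|_q\le C,\label{w1}\\
\|\vr^a\cB f\|_q\le C\|\vr^af\|_q,\qquad\|\vr^a\nabla f\|_q\le C\min\big(\|\vr^a\partial f\|_q,\|\vr^a\db f\|_q\big).\label{w2}
\end{gather}
If $\ell$ and $f$ are smooth, then also
\begin{equation}\label{w3}
\|\vr^{(a+b)/2}f\|_4^2\le C\|\vr^af\|_2\big(\|\vr^b\nabla f\|_2+\|\vr^af\|_2\big).
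\end{equation}
\end{lem}

\begin{proof}
Trudinger's inequality \cite{Tr} gives $\av{\exp(c|\ell-\ell_B|^2/K^2)}_B\le C$ on every ball. Together with Jensen's inequality this proves \eqref{w1}. Hence every power of $\vr$ is an $A_q$ weight, with a controlled constant. Calder\'on--Zygmund operators are bounded on $L^q$ with an $A_q$ weight \cite{CF}. Applying this to $\cB$ and to its inverse on mean-free functions gives \eqref{w2}.

For \eqref{w3}, let $B$ have radius $r$ and put $d=(a+b)/2$. By \eqref{w1} and the H\"older and Sobolev--Poincar\'e inequalities,
\[
\av{\vr^{4d}|f|^4}_B^{1/4}\le Ce^{d\ell_B}\av{|f|^6}_B^{1/6}
\le Ce^{d\ell_B}\big(r\av{|\nabla f|^{3/2}}_B^{2/3}+\av{|f|}_B\big)\le Ce^{d\ell_B}(I_B+J_B),
\]
where
\[
I_B=e^{-b\ell_B}\|\vr^b\nabla f\|_{L^2(B)},\qquad J_B=r^{-1}e^{-a\ell_B}\|\vr^af\|_{L^2(B)} .
\]
If $f(x)\ne0$, then $I_B<J_B$ for small balls centred at $x$. We can therefore choose a ball centred at $x$ such that either $I_B=J_B$, or $r=1$ and $I_B\le J_B$. In the first case all powers of $r$ and $e^{\ell_B}$ cancel, and
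\[
\int_B\vr^{4d}|f|^4\le C\|\vr^af\|_{L^2(B)}^2\|\vr^b\nabla f\|_{L^2(B)}^2 .
\]
In the second case $|\ell_B|\le C$, and the same integral is at most $C\|\vr^af\|^4_{L^2(B)}$. Besicovitch's theorem provides a subfamily of bounded overlap that covers $\{f\neq0\}$. Summing over it gives \eqref{w3}.
\end{proof}

We shall often use two consequences of \eqref{w1}. A bound for $\vr^af$ in $L^q$ implies a bound for $\vr^bf$ in $L^{\tilde q}$, for all $b$ and all $\tilde q<q$. Under \eqref{P}, the functions $\vr^ap$ and $\vr^a\beta$ are bounded in every $L^r$ with $r<\infty$.

Now consider a $\kappa$--entropy solution. We have $\nabla\ell=\sqrt\vr\,(v-u)$, so \eqref{kappa} bounds $\|\nabla\ell\|_2$. By Trudinger's inequality, $e^{\av\ell_\Omega}$ is comparable to the conserved mass. Using also \eqref{w2}, we obtain
\begin{equation}\label{basic}
\sup_{t\ge0}\big(\|\ell\|_{H^1}+\|\sqrt\vr\,u\|_2\big)+\int_0^\infty\|\sqrt\mu\,\nabla u\|_2^2\le K ,
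\end{equation}
where $K$ depends only on $\kappa$, \eqref{P} and the norms in \eqref{data}.

\subsection{Estimates for the linear momentum equation}

\begin{prop}\label{Plin}
Let $p$ be smooth and satisfy \eqref{P}. Let $\vr>0$ and $w$ belong to $C^1_tC^\infty_x$, and let $u\in C^0_tC^\infty_x$. Assume that $\partial_t\vr+\Div(\vr u)=0$, that $\|\ell(t)\|_{H^1}\le K$, and that $w$ solves \eqref{lin}. Put
\[
X=1+\|\sqrt\mu\,\nabla u\|_2^2,\qquad Y=1+\|\sqrt\mu\,\nabla w\|_2^2,\qquad Z=\|\sqrt\vr\,\dot w\|_2^2 .
\]
There is a quantity $\tilde Y$ comparable to $Y$ such that
\begin{align}
&\Dt\|\sqrt\vr\,w\|_2^2+cY\le C,\label{a}\\
&\|\mu^{1/4}\nabla w\|_4^4\le CY(Y+Z),\label{b}\\
&\Dt\tilde Y+\tfrac12Z\le CXY,\label{c}\\
&\Dt Z+c\|\sqrt\mu\,\nabla\dot w\|_2^2\le C\|\mu^{1/4}\nabla u\|_4^4+CY(Y+Z).\label{d}
\end{align}
All constants depend only on $K$ and on the constants in \eqref{P}.
\end{prop}

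\begin{proof}
Since $|D^0(w)|^2=2|\db w|^2$, inequality \eqref{w2} is a weighted Korn inequality. Testing \eqref{lin} with $w$ and using $|\int p\Div w|\le CY^{1/2}$ gives \eqref{a}.

By \eqref{G} and \eqref{w2},
\[
\|\sigma^{1/2}G\|_2\le CY^{1/2},\qquad\|\sigma\nabla G\|_2\le C\|\sigma\vr\dot w\|_2=CZ^{1/2}.
\]
Also $\|\mu^{1/4}\nabla w\|_4\le C\|\sigma^{3/4}s\|_4\le C\|\sigma^{3/4}G\|_4+C$. Now \eqref{b} follows from \eqref{w3} with $f=G$, $\vr^a=\sigma^{1/2}$ and $\vr^b=\sigma$.

Next, test \eqref{lin} with $\dot w$. We use
\[
\nabla\dot w=D_t\nabla w+\nabla w\nabla u,\qquad D_t\mu=-\tfrac12\mu\Div u,\qquad D_tp=-\beta\Div u .
\]
Let $\tilde Y=C_0+\int(\mu|D^0(w)|^2-p\Div w)$, with $C_0$ large enough for $\tilde Y$ to be comparable to $Y$. We find
\[
\Dt\tilde Y+Z\le C\int_\Omega|\nabla u|\big(\mu|\nabla w|^2+(|p|+\beta)|\nabla w|\big)
\le CX^{1/2}\big(1+\|\mu^{1/4}\nabla w\|_4^2\big).
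\]
By \eqref{b}, the right-hand side is at most $\frac12Z+CXY$. This is \eqref{c}.

Finally write \eqref{lin} as $\vr\dot w_i=\partial_jT_{ij}$, with $T=2\mu D^0(w)-pI$. Applying $\partial_t+\Div(u\,\cdot)$ gives
\[
\vr D_t\dot w_i=\partial_j\big(D_tT_{ij}+T_{ij}\Div u-T_{il}\partial_lu_j\big).
\]
Thus $\vr D_t\dot w=\Div(2\mu D^0(\dot w)+Q)$, where $|Q|\le C|\nabla u|(\mu|\nabla w|+|p|+\beta)$. Test with $\dot w$ and use \eqref{w2}:
\[
\Dt Z+c\|\sqrt\mu\,\nabla\dot w\|_2^2\le C\int_\Omega\sigma|Q|^2\le C\big(1+\|\mu^{1/4}\nabla u\|_4^4+\|\mu^{1/4}\nabla w\|_4^4\big).
\]
With \eqref{b} this proves \eqref{d}.
\end{proof}

\subsection{Regularization of the coefficients and identification of $w$ with $u$}\label{Sreg}

We now prove parts (i)--(iii) of Theorem \ref{T1} for a given $\kappa$--entropy solution. For (i) and (ii) we use only the equations and \eqref{basic}. These are invariant under time shifts, so it is enough to work on $(0,1)$.

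\medskip
\noindent{\bf Approximate pressures.} Mollify $\beta$ in the variable $\log\vr$ at scale $1/n$. Multiply the result by a smooth cut-off that has compact support in $(0,\infty)$ and equals $1$ on $[1/n,n]$, and add $\vr^{-1/2}/n$. This defines $\beta_n$, and hence $p_n$ with $p_n(1)=0$. The $p_n$ satisfy \eqref{P} uniformly, and each of them satisfies \eqref{S} with $k=1/2$. Moreover $\beta_n\to\beta$ a.e., and $p_n\to p$ locally uniformly.

\medskip
\noindent{\bf Approximate coefficients.} Let $\eta_n\ge0$ be a mollifier in space, supported in $B(0,1/n)$. Put
\[
\vr_n=\eta_n*\vr,\qquad u_n=\frac{\eta_n*(\vr u)}{\vr_n},\qquad\mu_n=\sqrt{\vr_n}.
\]
Then $\partial_t\vr_n+\Div(\vr_nu_n)=0$, and $\|\sqrt{\vr_n}u_n\|_2\le\|\sqrt\vr\,u\|_2$ by Jensen's inequality.

Let $B=B(x,1/n)$. By \eqref{w1} and $\vr_n\ge(\eta_n*\vr^{-1})^{-1}$, the number $\vr_n(x)$ is comparable to $e^{\ell_B}$. Therefore $|\nabla\log\vr_n(x)|^2\le C\av{|\nabla\ell|^2}_B$. Next we differentiate the identity $u_n-c=\eta_n*(\vr(u-c))/\vr_n$, valid for constant $c$, and then take $c=\av u_B$. This gives
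\[
|\nabla u_n(x)|\le Cn\,e^{-\ell_B}\av{\vr|u-c|}_B\le Cn\,\av{|u-c|^2}_B^{1/2}\le C\av{|\nabla u|}_B .
\]
By \eqref{w1} again, $\mu_n|\nabla u_n|^r\le C\av{\mu|\nabla u|^r}_B$ for $r=2,4$. Integrating in $x$,
\begin{equation}\label{moll}
\|\log\vr_n\|_{H^1}\le C,\qquad\int_\Omega\mu_n|\nabla u_n|^r\le C\int_\Omega\mu|\nabla u|^r\quad(r=2,4).
\end{equation}
By \eqref{basic}, $\vr$ is bounded in $L^\infty_tW^{1,3/2}_x$ and $u$ in $L^2_tW^{1,q}_x$ for all $q<2$. Interpolating with \eqref{w1}, we get for all real $a$ and all $r<\infty$
\begin{equation}\label{conv}
\vr_n^a\to\vr^a\ \text{ and }\ p_n(\vr_n)\to p(\vr)\ \text{ in }L^\infty_tL^r_x,\qquad u_n\to u\ \text{ in }L^2_tL^r_x .
\end{equation}

\medskip
\noindent{\bf The linear problem.} Let $w_n$ solve \eqref{lin} with coefficients $\vr_n,u_n,p_n$ and with $w_n(0)=u_n(0)$. For fixed $n$ this is a uniformly parabolic linear system, whose coefficients are smooth in $x$ and continuous in $t$. So Proposition \ref{Plin} applies, with constants independent of $n$. By \eqref{moll} and \eqref{a}, both $X$ and $Y$ are bounded in $L^1(0,1)$. Multiply \eqref{c} by $t$, apply Gronwall's lemma, and then use \eqref{b}. We obtain
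\begin{equation}\label{first}
\sup_{0<t\le1}\big(\|\sqrt{\vr_n}w_n\|_2^2+tY\big)+\int_0^1\big(tZ+t^2\|\mu_n^{1/4}\nabla w_n\|_4^4\big)\le C .
\end{equation}

\medskip
\noindent{\bf Identification of the limit.} Fix $t_1\in(0,1]$ and a smooth vector field $\psi_*$. Let $\psi_n$ solve the backward problem
\[
\vr_n\dot\psi_n+\Div(2\mu_nD^0(\psi_n))=0,\qquad\dot\psi_n:=\partial_t\psi_n+u_n\cdot\nabla\psi_n,\qquad\psi_n(t_1)=\psi_* .
\]
After reversing time, this is \eqref{lin} with zero pressure. Since $\psi_*$ is smooth, \eqref{a}--\eqref{c} give bounds without time weights. In particular, uniformly in $n$,
\[
\psi_n\in L^\infty_tW^{1,3/2}_x,\qquad\nabla\psi_n\in L^4_tL^3_x,\qquad\dot\psi_n\in L^2_tL^{3/2}_x .
\]
Test the equations for $u$ and for $w_n$ with $\psi_n$, and test the equation for $\psi_n$ with $u$ and with $w_n$. Combining the four identities gives
\begin{align*}
\int_\Omega(\vr u-\vr_nw_n)(t_1)\cdot\psi_*
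={}&\int_\Omega\big(\vr_0u_0-\eta_n*(\vr_0u_0)\big)\cdot\psi_n(0)\\
&+\int_0^{t_1}\!\!\int_\Omega\Big((\vr-\vr_n)u\cdot\dot\psi_n+\vr u\cdot\big((u-u_n)\cdot\nabla\big)\psi_n\Big)\\
&-\int_0^{t_1}\!\!\int_\Omega\Big(2(\mu-\mu_n)D^0(u):D^0(\psi_n)-\big(p(\vr)-p_n(\vr_n)\big)\Div\psi_n\Big).
\end{align*}
We have $u\in L^2_tL^6_x$, $\vr u\in L^\infty_tL^{9/5}_x$ and $\nabla u\in L^2_tL^{9/5}_x$. By \eqref{conv} and H\"older's inequality, every term on the right tends to zero. Since $w_n(t_1)$ is bounded in $W^{1,3/2}$ by \eqref{first}, it converges weakly to $u(t_1)$.

\medskip
\noindent{\bf Proof of (i) and (ii).} By weak lower semicontinuity, \eqref{first} gives $\int_0^1t^2\|\mu^{1/4}\nabla u\|_4^4\le C$. By \eqref{moll}, the same bound holds for $\mu_n^{1/4}\nabla u_n$. We can therefore multiply \eqref{d} by $t^2$ and integrate. This yields
\begin{equation}\label{second}
tY+t^2Z\le C\qquad\text{on }(0,1].
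\end{equation}
Let $t\ge\tau$ and $s_n=2\mu_n\db w_n$. By \eqref{G},
\[
2\partial s_n=\vr_n\dot w_n+2\beta_n(\vr_n)\,\db\log\vr_n ,
\]
which is bounded in $L^q$ for all $q<2$. So $s_n$, and then $\db w_n=\frac12\vr_n^{-1/2}s_n$, are bounded in $W^{1,q}$ for all $q<2$. Thus $w_n$ is bounded in $W^{2,q}$, and $\partial_tw_n=\dot w_n-u_n\cdot\nabla w_n$ is bounded in $L^q$, for all $q<2$.

It follows that $w_n\to u$ in $C([\tau,1];W^{1,r})$ for all $r<\infty$, and that $\dot w_n\rightharpoonup\dot u$. These bounds and \eqref{second} pass to the limit. The statements about $\vr$ follow from \eqref{basic}, \eqref{w1} and the continuity equation.

\medskip
\noindent{\bf Proof of (iii).} By (ii), we may multiply the momentum equation by $u$ and use the chain rule for $\vr e(\vr)$. This gives the energy equality between any two positive times.

Let $t\to0$ along times at which \eqref{kappa} holds. Then $\vr(t)^{\pm1}\to\vr_0^{\pm1}$ in all $L^r$ with $r<\infty$. Also $\sqrt\vr\,u$ and $\sqrt\vr\,v$ converge weakly in $L^2$ to their initial values. Since $0<\kappa<1$, inequality \eqref{kappa} forces both convergences to be strong. So the energy equality holds from $t=0$. Subtracting $1-\kappa$ times this equality from \eqref{kappa} gives the BD inequality. The other values of $\kappa$ follow by convex combination. \hfill$\square$

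\section{Construction of solutions}

\subsection{Propagation of the density gradient}

Let $p$ be smooth and satisfy \eqref{P}, and let the data be smooth with $\vr_0>0$. By the classical local theory (see \cite{Na}), there is a unique smooth solution on a maximal interval $[0,T)$. It can be continued as long as $(\ell,u)$ stays bounded in a Sobolev space of high order. Suppose that $T<\infty$. Constants may now depend on the data and on $T$.

The solution satisfies \eqref{kappa}, hence \eqref{basic} on $[0,T)$. Apply Proposition \ref{Plin} with $w=u$, so that $X=Y\in L^1(0,T)$. By \eqref{b}--\eqref{d}, $Y$ and $Z$ are bounded and $\sqrt\mu\,\nabla\dot u\in L^2(0,T;L^2)$. Therefore $\dot u\in L^2(0,T;L^6)$. By \eqref{G}, $\|G\|_\infty\le C\|G\|_{W^{1,3}}\le C(1+\|\vr\dot u\|_3)$. Hence
\begin{equation}\label{gh}
h:=1+\|G\|_\infty+\|\vr^{1/4}\dot u\|_4\in L^2(0,T),\qquad
g:=\Big(1+\int_\Omega\sigma\beta|\nabla\ell|^2\Big)^{1/2}\in L^2(0,T).
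\end{equation}
The statement about $g$ comes from the BD dissipation. Define
\[
N=\|\vr^{1/4}\nabla\sigma\|_4,\qquad L=\log(e+N).
\]

\begin{lem}\label{LN}
We have
\begin{equation}\label{Lineq}
\Dt L\le C\big(\|\sigma s\|_\infty+\|\sigma\beta\|_\infty+h\big).
\end{equation}
Moreover, $L$ cannot be bounded on $[0,T)$.
\end{lem}

\begin{proof}
The continuity equation reads $D_t\sigma=\frac12\sigma\Div u$. Its gradient is
\[
D_t\nabla\sigma=\tfrac12\sigma\nabla\Div u+\tfrac12(\Div u)\nabla\sigma-(\nabla u)^T\nabla\sigma .
\]
In the scalar product with $\nabla\sigma$, the rotation and the dilation drop out:
\[
\tfrac12D_t|\nabla\sigma|^2=\tfrac12\sigma\nabla\Div u\cdot\nabla\sigma-D^0(u)\nabla\sigma\cdot\nabla\sigma .
\]
Since $|D^0(u)|\le|\sigma s|$, it follows that
\[
\Dt N\le C\|\sigma s\|_\infty N+C\|\vr^{1/4}\sigma\nabla^2u\|_4 .
\]
We have $2\db u=\sigma s$ and $2\partial s=\vr\dot u+\nabla p$. Also $\sigma^2\vr=1$ and $\sigma^2\nabla p=-2\sigma\beta\nabla\sigma$. Two applications of \eqref{w2} give
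\begin{equation}\label{hess}
\begin{aligned}
\|\vr^{1/4}\sigma\nabla^2u\|_4&\le C\|\sigma s\|_\infty N+C\|\vr^{1/4}\sigma^2\nabla s\|_4\\
&\le C\big(\|\sigma s\|_\infty+\|\sigma\beta\|_\infty\big)N+C\|\vr^{1/4}\dot u\|_4 .
\end{aligned}
\end{equation}
This proves \eqref{Lineq}.

Suppose that $L$ is bounded. Then $\ell$ is bounded in $W^{1,3}\subset L^\infty$, and hence in $W^{1,4}$. So $\cB p$ is bounded and $\|s\|_\infty\le Ch$. By \eqref{hess}, $u\in L^2(0,T;W^{1,\infty})$. Write the system as
\[
\partial_t\ell+u\cdot\nabla\ell+\Div u=0,\qquad
\partial_tu-\sigma\Delta u=-2D^0(u)\nabla\sigma-u\cdot\nabla u-p'(\vr)\nabla\ell .
\]
Fix $j\ge3$ and let $E_j=1+\|\ell\|_{H^j}^2+\|u\|_{H^j}^2$. Apply $\nabla^j$ to the first equation and test with $\nabla^j\ell$. Apply $\nabla^{j-1}$ to the second and test with $-\Delta\nabla^{j-1}u$.

The commutators $[\nabla^j,u\cdot\nabla]\ell$ and $[\nabla^{j-1},\sigma]\Delta u$, and the term $\nabla^{j-1}(D^0(u)\nabla\sigma)$, are sums of products $\nabla^if\,\nabla^{j-i}u$. Here $0\le i\le j-1$, and $f$ is $\nabla\ell$ or $\nabla\sigma$. By the Gagliardo--Nirenberg inequalities, the $L^2$ norm of such a product is at most
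\[
C\big(\|f\|_4\|u\|_{W^{j,4}}+\|f\|_{H^{j-1}}\|\nabla u\|_\infty\big).
\]
The other terms are handled by the usual product and composition estimates. Since $\sigma$ is bounded below, and since $\|u\|_{W^{j,4}}^2\le\delta\|\nabla^{j+1}u\|_2^2+C_\delta E_j$ for every $\delta>0$, we get
\[
\Dt E_j\le C\big(1+\|u\|_{W^{1,\infty}}^2\big)E_j .
\]
So all $E_j$ are bounded on $[0,T)$. This contradicts the maximality of $T$.
\end{proof}

We shall use the logarithmic inequality of \cite{BG,BW}:
\begin{equation}\label{BGW}
\|f\|_\infty\le C(1+\|f\|_{H^1})\log^{1/2}(e+\|f\|_{W^{1,3}}).
\end{equation}
By \eqref{w1} and H\"older's inequality, the $W^{1,3}$ norms of $\ell$, of $\cB p$ and of every power of $\max(1,\sigma)$ are at most $C(1+N)$. In particular
\begin{equation}\label{slog}
\|\ell\|_\infty\le CL^{1/2},\qquad\|s\|_\infty\le h+\|\cB p\|_\infty\le h+C(1+\|\nabla p\|_2)L^{1/2}.
\end{equation}

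\subsection{Global smooth solutions with singular pressure}\label{Ssmooth}

Assume \eqref{S}. Put $m=2k\ge1$, $\Sigma=\max(1,\sigma)$ and $M=\|\Sigma\|_\infty$. On the set $\{\vr\le1\}$ the modulus $\beta$ is comparable to $\sigma^m$. Hence
\[
\|\nabla\Sigma^{(m+1)/2}\|_2^2\le C\int_{\{\vr\le1\}}\sigma^{m+1}|\nabla\ell|^2\le Cg^2 ,
\]
and \eqref{BGW} gives
\begin{equation}\label{M}
M^{(m+1)/2}\le Cg\,L^{1/2}.
\end{equation}
On $\{\vr\le1\}$ we have $\beta^2\le CM^{m-1}\sigma\beta$, and on $\{\vr\ge1\}$ the modulus is bounded. With \eqref{basic} this gives
\[
\|\nabla p\|_2^2=\int_\Omega\beta^2|\nabla\ell|^2\le CM^{m-1}g^2 .
\]
We insert this into \eqref{slog} and use \eqref{M}, noting that $M\le M^{(m+1)/2}$:
\[
\|\sigma s\|_\infty\le Mh+CM^{(m+1)/2}g\,L^{1/2}\le C(g^2+h^2)L,\qquad
\|\sigma\beta\|_\infty\le CM^{m+1}\le Cg^2L .
\]
By \eqref{Lineq},
\[
\Dt L\le C(g^2+h^2)L .
\]
The coefficient is integrable by \eqref{gh}. So $L$ is bounded, which contradicts Lemma \ref{LN}. Therefore $T=\infty$, and the existence part of Theorem \ref{T2} is proved. \hfill$\square$

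\subsection{General pressures: proof of Theorem \ref{T3}}

We have $\|\nabla p\|_2\le K\|\beta\|_\infty$. So \eqref{Lineq} and \eqref{slog} give
\[
\Dt L^{1/2}\le Ch\,(1+\|\sigma\|_\infty)(1+\|\beta\|_\infty).
\]
If $\ell$ were bounded, then $L$ would be bounded, which Lemma \ref{LN} excludes.

By \eqref{P} and \eqref{slog}, the right-hand side is at most $Ch\exp(C_1L^{1/2})$. Integrate from $t$ up to a sequence of times along which $L\to\infty$. This gives
\[
\exp\big(-C_1L(t)^{1/2}\big)\le C\int_t^Th\le C(T-t)^{1/2}.
\]
Thus $L(t)\ge c\log^2(T-t)$ near $T$. Since $N\le C\exp(CL^{1/2})\|\nabla\ell\|_4$, the stated lower bound follows.

For the last assertion, suppose that $\vr$ is bounded. Modify $p$ above $\sup\vr$ so that \eqref{S} holds. The solution is unchanged, and Section \ref{Ssmooth} shows that it is global. This is a contradiction. \hfill$\square$

\subsection{Existence of $\kappa$--entropy solutions}

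Let $p$ satisfy \eqref{P}, and let $p_n$ be as in Section \ref{Sreg}. Define smooth data by
\[
\log\vr_0^n=\eta_n*\log\vr_0,\qquad\sqrt{\vr_0^n}\,u_0^n=\eta_n*(\sqrt{\vr_0}\,u_0).
\]
Their $\kappa$--entropies converge to $\cE_\kappa(0)$. Section \ref{Ssmooth} provides global smooth solutions $(\vr^n,u^n)$ with pressure $p_n$. They satisfy \eqref{basic} and the bounds (i) and (ii) uniformly in $n$, because these bounds do not involve the constants in \eqref{S}.

The densities are bounded in $L^\infty_tW^{1,3/2}_x$, and their time derivatives in $L^\infty_tW^{-1,3/2}_x$. Along a subsequence we therefore have, for all real $a$, all $r<\infty$ and all $0<\tau<T<\infty$,
\[
(\vr^n)^a\to\vr^a\ \text{ in }C([0,T];L^r),\qquad u^n\to u\ \text{ in }C([\tau,T];W^{1,r}).
\]
By \eqref{basic}, the interval $(0,\tau)$ contributes $O(\tau^{1/2})$ to the weak formulation, uniformly in $n$. So $(\vr,u)$ solves \eqref{NS} with the prescribed data.

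Inequality \eqref{kappa} follows by weak lower semicontinuity. For its last term, write $\sigma\beta|\nabla\ell|^2=|\nabla\Theta(\ell)|^2$, where $\Theta'=\sqrt{\sigma\beta}$ and $\Theta(0)=0$. The corresponding functions $\Theta_n(\log\vr^n)$ converge to $\Theta(\ell)$ in $L^1$, which is enough. \hfill$\square$

\subsection{Uniqueness}

Assume \eqref{S}. Let $(\tilde\vr,\tilde u)$ be the smooth solution, and let $(\vr,u)$ be a $\kappa$--entropy solution with the same data. Write $F(\vr|\tilde\vr)=F(\vr)-F(\tilde\vr)-F'(\tilde\vr)(\vr-\tilde\vr)$ and $H(\vr)=\vr e(\vr)$. Put
\[
z=u-\tilde u,\qquad\mathcal R=\int_\Omega\Big(\frac{\vr|z|^2}2+H(\vr|\tilde\vr)\Big).
\]
Theorem \ref{T1}(ii) justifies the usual computation for $t>0$:
\begin{align*}
\Dt\mathcal R+\int_\Omega2\mu|D^0(z)|^2={}&-\int_\Omega\vr(z\cdot\nabla\tilde u)\cdot z-\int_\Omega p(\vr|\tilde\vr)\Div\tilde u\\
&-\int_\Omega2(\mu-\tilde\mu)D^0(\tilde u):D^0(z)+\int_\Omega\Big(1-\frac\vr{\tilde\vr}\Big)z\cdot\Div(2\tilde\mu D^0(\tilde u)).
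\end{align*}
On a bounded time interval, $\tilde\vr$ stays in a compact subset of $(0,\infty)$. By \eqref{S}, $H(\vr|\tilde\vr)$ is comparable to $(\vr-\tilde\vr)^2$ for $\vr$ in a larger compact interval. Outside that interval it is at least $c(\vr+\vr^{-k})$. Since $k\ge1/2$,
\[
|p(\vr|\tilde\vr)|+\sigma(\mu-\tilde\mu)^2+\frac{(\vr-\tilde\vr)^2}{1+\vr}\le CH(\vr|\tilde\vr).
\]
By Lemma \ref{Lw}, $\|z\|_2\le C(\|\sqrt\vr\,z\|_2+\|\sqrt\mu\,D^0(z)\|_2)$. Young's inequality then gives $\mathcal R'\le C\mathcal R$. The strong convergence at $t=0$, established in the proof of (iii), shows that $\mathcal R(t)\to0$ along a sequence $t\to0$. Hence $\mathcal R\equiv0$. This completes the proof of Theorem \ref{T2}. \hfill$\square$

\section{Hypocoercivity for the nonlinear system}

It remains to prove Theorem \ref{T1}(iv). After a Galilean transformation we may assume that $\bar u=0$. Let
\[
\cE=\int_\Omega\Big(\frac{\vr|u|^2}2+H(\vr|\bar\vr)\Big),\qquad\cD=\cD_0 .
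\]
By (iii), $\cE'=-\cD$. Since $\int\vr u=0$, Lemma \ref{Lw} gives $\|u\|_6+\|\nabla u\|_{3/2}\le C\cD^{1/2}$. The dissipation therefore controls the kinetic energy.

To control the potential energy, put
\[
b=\min(\vr,2\bar\vr),\qquad\Phi=\nabla\Delta^{-1}(b-\av b_\Omega).
\]
We have $(1+\sqrt\vr)(b-\bar\vr)^2\le CH(\vr|\bar\vr)$. The function $b$ is bounded and satisfies $|\partial_tb+\Div(bu)|\le C|\Div u|$. With Lemma \ref{Lw} this gives
\[
\|\Phi\|_4+\|\sqrt\mu\,\nabla\Phi\|_2\le C\cE^{1/2},\qquad\|\nabla\Phi\|_3\le C,\qquad\|\partial_t\Phi\|_2\le C\cD^{1/2}.
\]
Moreover $\av b_\Omega\le\bar\vr$, and $\int(p-p(\bar\vr))\ge0$ by convexity. Since $\gamma>1$,
\[
\int_\Omega p\Div\Phi=\int_\Omega(p-p(\bar\vr))(b-\av b_\Omega)\ge\int_\Omega(p-p(\bar\vr))(b-\bar\vr)\ge c\int_\Omega H(\vr|\bar\vr).
\]
Testing the momentum equation with $\Phi$ now gives
\begin{align*}
\Dt\int_\Omega\vr u\cdot\Phi&=\int_\Omega\big(\vr u\cdot\partial_t\Phi+\vr u\otimes u:\nabla\Phi-2\mu D^0(u):\nabla\Phi+p\Div\Phi\big)\\
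&\ge c\,\cE-C\cD .
\end{align*}
Since $|\int\vr u\cdot\Phi|\le C\cE$, the quantity $\cE-\delta\int\vr u\cdot\Phi$ is comparable to $\cE$ for small $\delta>0$, and it decays exponentially. So $\|\vr-\bar\vr\|_1+\|u\|_1$ decays exponentially. Interpolation with the uniform bounds in (i) and (ii) proves (iv). \hfill$\square$

\end{document}
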